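\documentclass[reqno]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\title[Schatten classes and uniform approximation]{A short proof that
Schatten classes fail the uniform approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Xu that, among the
Schatten classes \(S_p\) with \(1\le p\le\infty\), only \(S_2\) has the
uniform approximation property. The argument uses only H\"older's
inequality and the characters of \(\F_2^n\).
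\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For \(1\le p<\infty\), the Schatten class \(S_p\) consists of the
operators \(x\) on \(\ell_2\) for which \(\|x\|_p=(\Tr|x|^p)^{1/p}\) is
finite, and \(S_\infty\) consists of the compact operators with their
usual norm. We write \(p'\) for the exponent conjugate to \(p\).
The \emph{uniform approximation property} (UAP) of a Banach space \(X\)
requires a constant \(K\ge1\) and a function
\(r\colon\mathbb N\to\mathbb N\) such that each subspace \(E\subset X\)
of dimension at most \(m\) admits an operator \(T\) on \(X\) with
\begin{equation}\label{eq:uap}
 Tx=x\quad(x\in E),\qquad \|T\|\le K,\qquad \rank T\le r(m).
\end{equation}
The property goes back to Pe{\l}czy\'nski and Rosenthal \cite{pr}, who
established it for the commutative \(L^p\)-spaces. In 1992 Bourgain
\cite{bourgain} showed that for \(1<p<\infty\), \(p\ne2\), the function
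\(r\) of \(L^p\) cannot be a polynomial.

The first negative results for spaces of operators are due to
Szankowski. He disproved the approximation property for \(B(\ell_2)\) in
1981 \cite{sz81}, and the UAP for \(S_p\) with \(p>80\) in 1984
\cite{sz84}. The remaining exponents were the subject of a question of
Pisier and Xu in 2003 \cite[p.~1479]{px}, which Huang and Xu answered in
2026 \cite[Thm.~1]{hx}.

\begin{theorem}[Huang--Xu]\label{thm:main}
Let \(1\le p\le\infty\). Then \(S_p\) has the UAP exactly when \(p=2\).
\end{theorem}

The proof in \cite{hx} refines the construction of \cite{sz81}. It uses
a tower of finite fields whose height depends on \(p\), families of
partitions of affine planes, the singular values of rectangular pieces
of a recursively defined orthogonal matrix, and nuclear-norm estimates
for successive row and column refinements.

Section~\ref{sec:proof} gives a self-contained proof that needs none of
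these. An orthonormal basis of unitary matrices computes the trace of
every operator on \(S_p^D\). We show that any \(N\) unitaries which
nearly compute traces can be traded for \(N^{1/4}\) larger unitaries
which do so almost as well. Repeating the trade leaves a bounded number
of unitaries in an arbitrarily large dimension, and this is incompatible
with \eqref{eq:uap}. The trade is the same for all \(p\ne2\), and the
only Schatten norms to be evaluated are those of unitaries and
projections. Section~\ref{sec:applications} recovers the rank bound of
\cite[Cor.~2]{hx} and extends the theorem to other operator ideals.

Several ideas are borrowed. Comparing averaged traces through summable
increments is Enflo's method \cite{enflo}. It underlies \cite{sz81} and
\cite{hx}, as does the flatness of Walsh matrices.
Proposition~\ref{prop:sample} is a variant of the nuclear-norm estimate
in \cite[Sec.~2.5]{hx}, and we draw the final contradiction as is done
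there. Section~\ref{sec:low-rank} is a hybrid argument for a generator
of Nisan--Wigderson type \cite{nw}. Its conclusion is in the spirit of
Bourgain's use of multipliers on the Cantor group \cite{bourgain}, and
for \(p=\infty\) it reflects the small-bias property of \cite{nn}.
Formula \eqref{eq:Y} has the shape of the zig-zag product of Reingold,
Vadhan and Wigderson \cite{rvw} and of its quantum version \cite{bst}.
No result of these papers is used in the proof.

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

\subsection{The Hilbert case and samples for the trace}

In \(S_2\), orthogonal projections give \eqref{eq:uap} with \(K=1\) and
\(r(m)=m\). From now on \(p\ne2\), and
\[
 \delta=|1-2/p|=|1-2/p'|>0 .
\]
Let \(S_p^D\) be \(M_D=M_D(\mathbb C)\) with the norm \(\|\cdot\|_p\).
For a linear map \(T\) on \(S_p^D\), write \(\|T\|\) for its norm and
\(\tr T\) for its trace as an endomorphism of a \(D^2\)-dimensional
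space. Put
\[
 \langle x,y\rangle=D^{-1}\Tr(y^*x),\qquad \phi_T(x)=\langle Tx,x\rangle .
\]
The symbol \(\E\) denotes an average over independent uniform variables,
and a dot denotes the standard bilinear form over \(\F_2\).

Call a list \(x_1,\dots,x_m\) of unitaries in \(M_D\), with repetitions
allowed, an \emph{\(\varepsilon\)-sample} if
\begin{equation}\label{eq:sample}
 \bigl|\E_i\,\phi_T(x_i)-D^{-2}\tr T\bigr|\le\varepsilon\|T\|
 \qquad\text{for every linear }T\colon S_p^D\to S_p^D .
\end{equation}

\begin{proposition}\label{prop:sample}
For every \(\varepsilon>0\) there is an integer \(m\) such that \(M_D\)
contains an \(\varepsilon\)-sample of length \(m\) for arbitrarily large
\(D\).
\end{proposition}

We prove the proposition and deduce the theorem in
Section~\ref{sec:end}. The group \(G=\F_2^\ell\) has two unitary
representations on \(\ell_2(G)\), given in terms of matrix units by
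\begin{equation}\label{eq:weyl}
 \lambda(s)=\sum_{z\in G}e_{z+s,z},\qquad
 \sigma(w)=\sum_{z\in G}(-1)^{w\cdot z}e_{z,z}.
\end{equation}
By orthogonality of characters, the \(4^\ell\) products
\(\lambda(s)\sigma(w)\) form an orthonormal basis of \(M_{2^\ell}\).
They are therefore a \(0\)-sample.

\subsection{A Walsh estimate}\label{sec:walsh}

Let \(T\) act on \(S_p^D\), let \(g,h\in M_D\) be unitary, and let
\(\pi\) be any unitary representation of \(\F_2^d\times\F_2^d\) on
\(\mathbb C^D\), faithful or not. We claim that
\begin{equation}\label{eq:walsh}
 \bigl|\E_{a,b\in\F_2^d}\,(-1)^{a\cdot b}\,\phi_T(g\,\pi(a,b)\,h)\bigr|
 \le 2^{-\delta d}\|T\| .
\end{equation}
The adjoint of \(T\) for \(\langle\cdot,\cdot\rangle\) has norm
\(\|T\|\) on \(S_{p'}^D\), and \(\phi_{T^*}=\overline{\phi_T}\). So we
may assume that \(p>2\).

For \(\xi=(\xi_1,\xi_2)\in\F_2^d\times\F_2^d\), averaging first over
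\(a\) gives
\[
 c(\xi):=\E_{a,b}\,(-1)^{a\cdot b+\xi_1\cdot a+\xi_2\cdot b}
 =2^{-d}(-1)^{\xi_1\cdot\xi_2}.
\]
Diagonalize \(\pi\) as
\(\pi(a,b)=\sum_\xi(-1)^{\xi_1\cdot a+\xi_2\cdot b}P_\xi\), where the
\(4^d\) orthogonal projections \(P_\xi\) add up to \(I\). The average in
\eqref{eq:walsh} equals
\[
 \sum_{\xi,\eta}c(\xi+\eta)\,\langle T(gP_\xi h),gP_\eta h\rangle
 =2^{-d}\sum_\eta\langle T(gV_\eta h),gP_\eta h\rangle,
 \qquad V_\eta=2^d\sum_\xi c(\xi+\eta)P_\xi .
\]
Each \(V_\eta\) is unitary, so \(\|gV_\eta h\|_p=D^{1/p}\). By
H\"older's inequality, first for matrices and then for the sum over
\(\eta\), the modulus of the average is at most
\begin{equation}\label{eq:holder}
 2^{-d}\|T\|\sum_\eta\Bigl(\frac{\rank P_\eta}{D}\Bigr)^{1/p'}
 \le 2^{-d}\,4^{d/p}\,\|T\|=2^{-\delta d}\|T\| .
\end{equation}
This proves \eqref{eq:walsh}.

\subsection{Binary matrices of small rank}\label{sec:low-rank}

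Keep \(T,g,h\) as above. Let \(\pi\) now be a unitary representation of
the additive group \(G=M_n(\F_2)\) on \(\mathbb C^D\), and put
\(f(z)=\phi_T(g\,\pi(z)\,h)\). We claim that, if \(u\) and \(v\) range
over the \(n\times d\) matrices over \(\F_2\), then
\begin{equation}\label{eq:low-rank}
 \bigl|\E_{u,v}\,f(uv^{\mathsf T})-\E_{z\in G}\,f(z)\bigr|
 \le 2n^2\,2^{-\delta d}\|T\| .
\end{equation}
Thus \(2nd\) random bits can stand in for \(n^2\).

Fix \(z\in G\) and a matrix unit \(e=e_ie_j^{\mathsf T}\in G\), where
\(e_i,e_j\) are standard basis vectors of \(\F_2^n\). Put
\(\Delta(y)=f(y)-f(y+e)\), so that \(\Delta(y+e)=-\Delta(y)\). For
\(a,b\in\F_2^d\),
\[
 (u+e_ia^{\mathsf T})(v+e_jb^{\mathsf T})^{\mathsf T}
 =uv^{\mathsf T}+L(a,b)+(a\cdot b)\,e,\qquad
 L(a,b)=e_i(va)^{\mathsf T}+(ub)e_j^{\mathsf T}.
\]
Translating \(u\) and \(v\) does not change their distribution. Hence
\[
 \E_{u,v}\,\Delta(z+uv^{\mathsf T})
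 =\E_{u,v}\,\E_{a,b}\,(-1)^{a\cdot b}\,
   \Delta\bigl(z+uv^{\mathsf T}+L(a,b)\bigr).
\]
For fixed \(u,v\), the map \(L\) is linear, so \(\pi\circ L\) is a
representation of \(\F_2^d\times\F_2^d\). For every \(y\in G\) we have
\(f(y+L(a,b))=\phi_T\bigl(g\pi(y)\,\pi(L(a,b))\,h\bigr)\). We may
therefore apply \eqref{eq:walsh} to each of the two terms of \(\Delta\),
and we obtain
\[
 \bigl|\E_{u,v}\,f(z+uv^{\mathsf T})-\E_{u,v}\,f(z+e+uv^{\mathsf T})\bigr|
 \le 2\cdot2^{-\delta d}\|T\| .
\]
Every \(z\in G\) is a sum of at most \(n^2\) matrix units. Adding them
one at a time gives
\[
 \bigl|\E_{u,v}\,f(uv^{\mathsf T})-\E_{u,v}\,f(z+uv^{\mathsf T})\bigr|
 \le 2n^2\,2^{-\delta d}\|T\| ,
\]
and \eqref{eq:low-rank} follows on averaging over \(z\).

\subsection{Block unitaries and the shortening of a sample}\label{sec:step}

Let \(k\) be a positive multiple of \(12\), and put
\[
 N=2^{4k^2},\qquad \varepsilon_k=24k^2\,2^{-\delta k/12}.
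\]
We claim that \emph{an \(\varepsilon\)-sample of length \(N\) in \(M_D\)
yields an \((\varepsilon+\varepsilon_k)\)-sample of length \(2^{k^2}\)
in \(M_{ND}\).}

Index the given sample as \((x_z)_{z\in G}\), where
\(G=M_{2k}(\F_2)\cong\F_2^{4k^2}\). In \(M_N\otimes M_D\), form the
unitary \(U=\sum_z e_{z,z}\otimes x_z\), and for \(s,w,t\in G\) put
\begin{equation}\label{eq:Y}
 Y(s,w,t)=(\lambda(s)\sigma(w)\otimes I)\,U\,(\lambda(t)\otimes I)
 =\sum_{z\in G}(-1)^{w\cdot z}\,e_{z+s,z+t}\otimes x_z .
\end{equation}

We first check that these \(N^3\) unitaries are an
\(\varepsilon\)-sample. Let \(T\) act on \(S_p^{ND}\). For
\(\alpha,\beta\in G\) and \(x\in M_D\), let \(T_{\alpha\beta}x\) be the
\((\alpha,\beta)\) block of \(T(e_{\alpha,\beta}\otimes x)\). The maps
\(T_{\alpha\beta}\) are the diagonal blocks of \(T\) in the
decomposition \(\bigoplus_{\alpha,\beta}e_{\alpha,\beta}\otimes M_D\),
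and
\[
 \|T_{\alpha\beta}\|\le\|T\|,\qquad
 \sum_{\alpha,\beta}\tr T_{\alpha\beta}=\tr T,\qquad
 \phi_T(e_{\alpha,\beta}\otimes x)=N^{-1}\phi_{T_{\alpha\beta}}(x).
\]
Averaging over \(w\) removes the cross terms from \(\phi_T(Y(s,w,t))\).
For each \(z\), the pair \((z+s,z+t)\) is uniform on \(G\times G\). So
\[
 \E_{s,w,t}\,\phi_T(Y(s,w,t))
 =\E_{s,t}\sum_z\phi_T(e_{z+s,z+t}\otimes x_z)
 =\E_{\alpha,\beta}\,\E_z\,\phi_{T_{\alpha\beta}}(x_z).
\]
By \eqref{eq:sample}, this is within \(\varepsilon\|T\|\) of
\(\E_{\alpha,\beta}\,D^{-2}\tr T_{\alpha\beta}=(ND)^{-2}\tr T\), as
required.

When two of the variables \(s,w,t\) are fixed, \eqref{eq:Y} has the form
\(g\,\pi(\cdot)\,h\) in the third, with \(g,h\) unitary and \(\pi\)
equal to \(\lambda\otimes I\) or \(\sigma\otimes I\). Use
\eqref{eq:low-rank}, with \(n=2k\) and \(d=k/12\), to replace \(s\),
\(w\) and \(t\) in turn by independent copies of \(uv^{\mathsf T}\).
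Each replacement moves the average of \(\phi_T(Y)\) by at most
\(8k^2\,2^{-\delta k/12}\|T\|\). Therefore the unitaries
\[
 Y\bigl(u_1v_1^{\mathsf T},\,u_2v_2^{\mathsf T},\,u_3v_3^{\mathsf T}\bigr)
\]
form an \((\varepsilon+\varepsilon_k)\)-sample. They are indexed by six
binary \(2k\times d\) matrices, so the length of this sample is
\(2^{12kd}=2^{k^2}\). This proves the claim.

\subsection{Iteration and the trace contradiction}\label{sec:end}

Let \(\varepsilon>0\). Since \(\delta>0\), there is a positive multiple
\(k\) of \(12\) with \(\sum_{j\ge0}\varepsilon_{2^jk}\le\varepsilon\).
Put \(m=2^{k^2}\). Given \(J\ge1\), start from the \(0\)-sample supplied
by \eqref{eq:weyl} with \(\ell=(2^Jk)^2/2\). Its length is
\(2^{(2^Jk)^2}\). Apply Section~\ref{sec:step} with the parameters
\(2^{J-1}k,\dots,2k,k\), in this order. The result is an
\(\varepsilon\)-sample of length \(m\) in some \(M_D\) with
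\(D\ge2^\ell\). As \(J\) is arbitrary, Proposition~\ref{prop:sample}
follows.

Now assume that \eqref{eq:uap} holds in \(S_p\). Take \(m\) from
Proposition~\ref{prop:sample} for \(\varepsilon=1/(2K)\), and take an
\(\varepsilon\)-sample \(x_1,\dots,x_m\) in \(M_D\) with
\(D^2>2Kr(m)\). Regard \(S_p^D\) as a corner of \(S_p\). Apply
\eqref{eq:uap} to the span of the \(x_i\), and compress the resulting
operator to that corner. This gives \(T\) on \(S_p^D\) with
\(Tx_i=x_i\), \(\|T\|\le K\) and \(\rank T\le r(m)\). Counted with
multiplicity, \(T\) has at most \(\rank T\) nonzero eigenvalues, so
\begin{equation}\label{eq:trace-rank}
 |\tr T|\le\|T\|\rank T .
\end{equation}
Since \(\phi_T(x_i)=1\) for every \(i\), \eqref{eq:sample} yields
\[
 1\le D^{-2}|\tr T|+\varepsilon\|T\|\le\frac{Kr(m)}{D^2}+\frac12<1 .
\]
This contradiction proves Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:applications}

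\subsection{A rank bound with signed permutation matrices}

The next statement is \cite[Cor.~2]{hx}, with the extra information that
the test matrices can be signed permutation matrices.

\begin{corollary}\label{cor:rank}
Let \(1\le p\le\infty\), \(p\ne2\), and \(\varepsilon>0\). For some
\(m\) and arbitrarily large \(D\), there are signed permutation matrices
\(x_1,\dots,x_m\in M_D\) such that, whenever \(K>0\), \(\eta\ge0\) and
\(T\) is a linear map on \(S_p^D\) with \(\|T\|\le K\) and
\(\|Tx_i-x_i\|_p\le\eta\|x_i\|_p\) for all \(i\),
\[
 \rank T\ge\Bigl(\frac{1-\eta}{K}-\varepsilon\Bigr)D^2 .
\]
\end{corollary}

\begin{proof}
Use the sample built in Section~\ref{sec:end}. By \eqref{eq:weyl} and
\eqref{eq:Y}, it consists of signed permutation matrices. H\"older's
inequality gives \(|\phi_T(x_i)-1|\le\eta\). Hence
\(1-\eta\le KD^{-2}\rank T+K\varepsilon\) by \eqref{eq:sample} and
\eqref{eq:trace-rank}.
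\end{proof}

\subsection{Symmetrically normed ideals}

Let \(\mathcal I\ne\{0\}\) be an ideal of compact operators on
\(\ell_2\), complete under a norm that satisfies
\(\|axb\|_{\mathcal I}\le\|a\|\,\|x\|_{\mathcal I}\,\|b\|\) for all
bounded \(a,b\). Let \(\psi(n)\) be the norm in \(\mathcal I\) of an
orthogonal projection of rank \(n\).

\begin{corollary}\label{cor:ideals}
Suppose that \(C^{-1}n^{1/p}\le\psi(n)\le Cn^{1/p}\) for all \(n\ge1\),
where \(C\ge1\), \(1\le p\le\infty\) and \(p\ne2\). Then \(\mathcal I\)
fails the UAP.
\end{corollary}

\begin{proof}
Give each \(M_D\) the norm of \(\mathcal I\). Inserting a block is
isometric and extracting a block is contractive, so only the proof of
\eqref{eq:walsh} needs to be checked. Let \(P\) be an orthogonal
projection of rank \(n\ge1\). Averaging the conjugates of \(PxP\) by the
unitaries of \(PM_DP\) gives \(n^{-1}\Tr(Px)P\). Thus
\(|\Tr(Px)|\le n\|x\|_{\mathcal I}/\psi(n)\), with equality at \(x=P\),
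and \(P\) has dual norm \(n/\psi(n)\). The dual norm therefore satisfies
the hypothesis with \(p'\) and the same \(C\), so we may again assume
that \(p>2\). For unitaries \(g,h,V\),
\[
 |\langle T(gVh),gPh\rangle|
 \le\|T\|\,\frac{\psi(D)}{D}\,\frac{n}{\psi(n)}
 \le C^2\|T\|\Bigl(\frac nD\Bigr)^{1/p'} .
\]
Hence \eqref{eq:holder} and \eqref{eq:walsh} hold with an extra factor
\(C^2\). The rest of Section~\ref{sec:proof} applies with
\(C^2\varepsilon_k\) in place of \(\varepsilon_k\).
\end{proof}

For example, the Lorentz ideal \(S_{p,q}\) fails the UAP whenever
\(1<p<\infty\), \(p\ne2\), and \(1\le q\le\infty\).

\end{document}
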